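\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A solution of the Kalaj--Elkies conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kresin and Maz'ya reduced the sharp bound for the $n$-th derivative of an analytic function with real part in $h^p$ to a maximization over an angle. We carry out this maximization for every $n\ge1$ and every $1<p\le\infty$, in the half-plane and at each point of the unit disk. The half-plane case settles a conjecture of Kalaj and Elkies, whose parity rule has to be reversed when $n$ is odd. All the best constants are found explicitly.
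\end{abstract}
\maketitle

\section{Introduction and the main results}

Our subject is the best pointwise bound for a derivative of arbitrary order of an analytic function in terms of its real part. We begin with the first derivative, where the picture is complete.

If $f$ is analytic in the unit disk $\mathbf D$ and has bounded real part, then
\[
|f'(z)|\le\frac4\pi\,\frac{\sup|\re f|}{1-|z|^2},
\]
and the constant is sharp at every point; see \cite{Kh}. For bounded harmonic functions in higher dimensions the best constant depends on the direction of differentiation, and Khavinson conjectured that the normal direction is extremal. This was proved for the half-space by Kresin and Maz'ya \cite{KM10}. For the ball it was proved by Markovi\'c \cite{Ma} near the boundary, by Kalaj \cite{Ka} in $\mathbf R^4$, by Melentijevi\'c \cite{Me} in $\mathbf R^3$, and by Liu \cite{Li} in general. In the plane, with boundary values in $L^p$, the extremal direction is normal for $p<2$ and tangential for $2<p<\infty$ \cite{KaMa,KM11}.

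For higher derivatives the planar problem is harder. Throughout, $n\ge1$ is the order of the derivative, $1<p\le\infty$, $1/p+1/q=1$, and
\[
\mu=\frac{(n+1)q}{2}.
\]
We write $\|\cdot\|_p$ for the $L^p$ norm of the boundary values with respect to length, and $[\mu]$ for the integer part of $\mu$.

Let $\re f$ belong to the harmonic Hardy space $h^p(\mathbf D)$. The Schwarz formula gives
\[
f^{(n)}(r)=\frac{n!}{\pi}\int_{-\pi}^{\pi}\frac{e^{it}}{(e^{it}-r)^{n+1}}\,\re f(e^{it})\,dt,\qquad 0\le r<1.
\]
By duality, the best constant in $|\re(e^{i\alpha}f^{(n)}(r))|\le H_{n,p}(r,\alpha)\|\re f\|_p$ is
\begin{equation}\label{Hra}
H_{n,p}(r,\alpha)=\frac{n!}{\pi}\left(\int_{-\pi}^{\pi}\left|\re\frac{e^{i\alpha}e^{it}}{(e^{it}-r)^{n+1}}\right|^qdt\right)^{1/q}.
\end{equation}
The number $\re(e^{i\alpha}f^{(n)}(r))$ is the $n$-th derivative of $\re f$ in the direction $e^{i\alpha/n}$, so $\alpha=0$ corresponds to the radial direction. The sharp estimate for the modulus is
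\begin{equation}\label{H}
|f^{(n)}(z)|\le H_{n,p}(|z|)\,\|\re f\|_p,\qquad H_{n,p}(r)=\max_\alpha H_{n,p}(r,\alpha).
\end{equation}
This representation is due to Kresin and Maz'ya \cite[Proposition~5.1]{book}. For $\re f$ in $h^p$ of the upper half-plane they proved \cite{KM12} the sharp estimate
\begin{equation}\label{K}
|f^{(n)}(z)|\le\frac{K_{n,p}}{(\im z)^{n+1/p}}\|\re f\|_p,\qquad K_{n,p}=\frac{n!}{\pi}\max_\alpha F_q(\alpha)^{1/q},
\end{equation}
where
\begin{equation}\label{F}
F_q(\alpha)=\int_{-\pi/2}^{\pi/2}\big|\cos\big((n+1)\varphi+\alpha\big)\big|^q\cos^{2\mu-2}\varphi\,d\varphi .
\end{equation}
Both $H_{n,p}(r,\cdot)$ and $F_q$ are even and $\pi$-periodic, so only $\alpha\in[0,\pi/2]$ matters.

Kalaj and Elkies \cite{KE} showed that $(1-r^2)^{n+1/p}H_{n,p}(r)\le2^{n+1/p}K_{n,p}$, and this constant cannot be lowered \cite{Kr13}. They write $F_q$ in the variable $v=\varphi+\pi/2$. On the basis of computer experiments they proposed the following.

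\begin{conjecture}[Kalaj--Elkies]\label{conj}
We have $\max F_q=\max\{F_q(0),F_q(\pi/2)\}$. More precisely, $F_q$ decreases on $[0,\pi/2]$ if $q>2$. If $q\le2$, it is nondecreasing there when $[\mu]$ is even and nonincreasing when $[\mu]$ is odd.
\end{conjecture}

Several special cases of the maximization are known. Besides $n=1$, Kresin and Maz'ya \cite{KM12} found $K_{n,p}$ for $p=2$, and for $p=\infty$ when $n$ is odd or $n=2,4$. They also treated $p=1$, which we leave aside. The case of odd $n$ and $p=\infty$ is in \cite{KE} as well. Kresin \cite{Kr15} added all cases in which $\mu$ is an integer, and $p=\infty$ with $n=6,8$; for the other even orders he gave two-sided bounds. For the pointwise problem \eqref{H}, solutions are available for $p=1,2$ \cite{book} and for $n=1$ \cite{KaMa,Kr13}. We know of no earlier solution of either problem for general $n$ and $p$.

We solve both. Put
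\begin{equation}\label{sigma}
\sigma=\begin{cases}
-1,& q>2,\\
0,& q\le2\ \text{and}\ \mu\in\mathbf Z,\\
(-1)^{n+[\mu]},& q\le2\ \text{and}\ \mu\notin\mathbf Z.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $n\ge1$ and $1<p\le\infty$. For all $0<r<1$ and $0<\alpha<\pi/2$,
\[
\sgn\frac{\partial}{\partial\alpha}H_{n,p}(r,\alpha)=\sgn F_q'(\alpha)=\sigma .
\]
\end{theorem}

Thus the extremal angle is the same at all points $0<r<1$ and in the half-plane. It is $0$ for $p<2$. For $p\ge2$ it jumps between $0$ and $\pi/2$ exactly at the exponents
\[
p=\frac{2l}{2l-n-1},\qquad l\in\mathbf Z,\quad \frac{n+1}2<l\le n+1,
\]
and at these exponents all angles give the same constant.

\begin{remark}
Theorem~\ref{main} proves the first assertion of Conjecture~\ref{conj} in all cases. It proves the monotonicity assertion as stated when $q>2$ or $n$ is even. When $n$ is odd and $q\le 2$, the words ``even'' and ``odd'' in the conjecture must be interchanged. The need for this is already visible for $n=1$ and $1<q<2$: here $[\mu]=1$, while the maximum is at $\pi/2$ by \cite{KaMa}.
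\end{remark}

The next theorem restates Theorem~\ref{main} as a list of constants. Let $\alpha_*=\pi/2$ if $\sigma=1$, and $\alpha_*=0$ otherwise. With $(a)_k=a(a+1)\cdots(a+k-1)$, set
\begin{align*}
A_j&=\frac{\Gamma(q+1)}{2^q\,\Gamma(1+\frac q2+j)\,\Gamma(1+\frac q2-j)},\\
B_j(r)&=\frac{(\mu-(n+1)j)_{2nj}}{(2nj)!}\,r^{2nj}\,{}_2F_1\big(\mu+(n+1)j,\ \mu+(n-1)j;\ 2nj+1;\ r^2\big).
\end{align*}

\begin{theorem}\label{const}
The best constants in \eqref{H} and \eqref{K} are $H_{n,p}(r)=H_{n,p}(r,\alpha_*)$ and $K_{n,p}=\frac{n!}{\pi}F_q(\alpha_*)^{1/q}$. With $\varepsilon=\cos2\alpha_*=\pm1$,
\begin{align*}
H_{n,p}(r)&=\frac{n!}{\pi}\Big(2\pi\sum_{j\in\mathbf Z}\varepsilon^jA_jB_{|j|}(r)\Big)^{1/q},\\
K_{n,p}&=\frac{n!}{\pi}\bigg(\frac{\pi\,\Gamma(2\mu-1)}{4^{\mu-1}}\sum_{j\in\mathbf Z}\frac{\varepsilon^jA_j}{\Gamma(\mu+(n+1)j)\,\Gamma(\mu-(n+1)j)}\bigg)^{1/q}.
\end{align*}
\end{theorem}

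For a bounded real part the constants are finite sums. In this case $\alpha_*=\pi/2$ if $4$ divides $n$, and $\alpha_*=0$ otherwise.

\begin{corollary}\label{bounded}
Let $t_1,\dots,t_{2n}$ be the zeros in $[0,2\pi)$ of the function $\re\big(e^{i\alpha_*}e^{it}(e^{it}-r)^{-n-1}\big)$. Then
\begin{align*}
H_{n,\infty}(r)&=\frac{2(n-1)!}{\pi}\sum_{j=1}^{2n}\frac{1-r\cos t_j}{|e^{it_j}-r|^{n+1}},\\
K_{n,\infty}&=\frac{2(n-1)!}{\pi}\sum_{j=0}^{n}\left|\cos\frac{j\pi+\pi/2-\alpha_*}{n+1}\right|^{n+1}.
\end{align*}
In particular, with $\rho=\sqrt{1-|z|^2}$, the following bound is sharp at every $z\in\mathbf D$:
\[
|f''(z)|\le\frac2\pi\,\frac{\sqrt{(3-\rho)^3(1+\rho)}}{(1-|z|^2)^2}\,\sup_{\mathbf D}|\re f|.
\]
\end{corollary}

\begin{proof}
The integrand in \eqref{Hra}, without the absolute value, has the primitive $\frac1n\re\big(ie^{i\alpha}(e^{it}-r)^{-n}\big)$. The integrand has exactly $2n$ zeros, all simple, by \eqref{psi} below. At these zeros the primitive takes the values $\pm\frac1n(1-r\cos t_j)|e^{it_j}-r|^{-n-1}$, with alternating signs. Its total variation gives the first formula.

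In the same way, as in \cite{KE}, $\cos((n+1)\varphi+\alpha)\cos^{n-1}\varphi$ has the primitive $\frac1n\sin(n\varphi+\alpha)\cos^n\varphi$. This vanishes at $\pm\pi/2$ and equals $\frac1n(-1)^j\cos^{n+1}\varphi$ where $(n+1)\varphi+\alpha=\pi/2+j\pi$. The second formula follows.

For $n=2$ the zeros satisfy $2\cos^2t-r(3+r^2)\cos t+3r^2-1=0$. Write $|e^{it}-r|^2=\rho^2a$. The equation becomes $a^2-(2+r^2)a+\rho^2=0$, and $1-r\cos t=\rho^2(1+a)/2$. Each of the roots $a_1,a_2$ accounts for two zeros, so
\[
H_{2,\infty}(r)=\frac{2}{\pi\rho}\sum_{j=1}^2\big(a_j^{-1/2}+a_j^{-3/2}\big)=\frac{2(3-\rho)(\sqrt{a_1}+\sqrt{a_2})}{\pi\rho^4}.
\]
Finally, $(\sqrt{a_1}+\sqrt{a_2})^2=2+r^2+2\rho=(3-\rho)(1+\rho)$.
\end{proof}

\begin{corollary}
Every complex-valued harmonic function $w=h+\bar g$ in $h^p(\mathbf D)$ satisfies
\[
|h^{(n)}(z)|+|g^{(n)}(z)|\le H_{n,p}(|z|,\alpha_*)\,\|w\|_p ,
\]
and the constant is sharp at every point.
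\end{corollary}

\begin{proof}
We may take $z=r$. Differentiating the Poisson integral gives
\[
e^{i\alpha}h^{(n)}(r)+\overline{e^{i\alpha}g^{(n)}(r)}=\frac{n!}{\pi}\int_{-\pi}^\pi\re\left(\frac{e^{i\alpha}e^{it}}{(e^{it}-r)^{n+1}}\right)w(e^{it})\,dt .
\]
Apply H\"older's inequality and maximize over $\alpha$. Real-valued $w$ show that the bound is sharp.
\end{proof}

In outline, our argument resembles Kalaj's proof in $\mathbf R^4$ \cite{Ka}. There the directional constant is written as an integral depending on one parameter, the integral is turned into a finite elementary expression, and the extremal direction is read off from the signs of derivatives. For general $q$ our integrals have no elementary primitive. We work with the distribution of the argument of the kernel, which is a finite sum for every $q$. The sign of its derivative is found by regarding $\mu$ as the variable and counting zeros.

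Two ideas are borrowed. Folding \eqref{F} onto one period, and the comparison used in Lemma~\ref{conv}, appear in \cite{KM12,Kr15}. In the half-plane the folded sum is a sum of powers of the distances from a point on a circle to the vertices of an inscribed regular polygon. Such sums were studied by Stolarsky \cite{St} and by Nikolov and Rafailov \cite{NR}, and counting zeros in the exponent is a device from that subject. Lemma~\ref{polygon} is essentially their result, and its proof is included for completeness. The main new step is Lemma~\ref{key}, for the disk, where the points are not equally spaced and the coefficients depend on the exponent.

\section{The lemmas and the proofs}

We use a classical form of Descartes' rule \cite[Part~V, Problem~75]{PS}.

\begin{lemma}\label{desc}
Let $a_1,\dots,a_k$ be distinct real numbers, and let $P_1,\dots,P_k$ be nonzero real polynomials with $\sum(\deg P_j+1)\le M$. Then $\sum P_j(x)e^{a_jx}$ has at most $M-1$ real zeros, counted with multiplicity. Consequently $\sum P_j(\log s)s^{a_j}$ has at most $M-1$ positive zeros.
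\end{lemma}

\begin{lemma}\label{conv}
Let $W$ be even, $\pi$-periodic and absolutely continuous, and suppose that $\sgn W'$ has a constant value $\delta\in\{-1,0,1\}$ on $(0,\pi/2)$. Then
\[
J(\alpha)=\int_0^\pi W(\theta)|\cos(\alpha-\theta)|^q\,d\theta
\]
satisfies $\sgn J'=\delta$ on $(0,\pi/2)$.
\end{lemma}

\begin{proof}
Since $J$ is a periodic convolution and $W'$ is odd,
\[
J'(\alpha)=\int_0^{\pi/2}W'(\theta)\big(|\cos(\alpha-\theta)|^q-|\cos(\alpha+\theta)|^q\big)\,d\theta .
\]
The second factor is positive, because $\cos^2(\alpha-\theta)-\cos^2(\alpha+\theta)=\sin2\alpha\sin2\theta$.
\end{proof}

\subsection{Representation of the integral in the disk}
A more general kernel can be treated at no extra cost. Fix $0<r<1$ and integers $m,N$ with $1\le N\le2m$. Put
\[
k(t)=\frac{e^{-imt}}{(1-re^{-it})^N},\qquad I(\alpha)=\int_{-\pi}^\pi\big|\re\big(e^{i\alpha}k(t)\big)\big|^q\,dt .
\]
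For $m=n$ and $N=n+1$ this is the integral in \eqref{Hra}. We have $k=s^{-N/2}e^{-i\psi}$, where
\[
s(t)=1+r^2-2r\cos t,\qquad \psi(t)=mt+N\arg(1-re^{-it}),
\]
with the principal value of the argument. The derivative of $\arg(1-re^{-it})$ is $\frac{1-r^2}{2s}-\frac12$. Hence
\begin{equation}\label{psi}
\psi'=\frac{\ell(s)}{2s}>0,\qquad\text{where}\quad \ell(s)=(2m-N)s+N(1-r^2).
\end{equation}
So $\psi$ is an odd increasing diffeomorphism of $\mathbf R$, with $\psi(\pi)=m\pi$ and $\psi(t+2\pi)=\psi(t)+2m\pi$.

For real $\theta$ and $x$ define
\begin{equation}\label{W}
t_j=\psi^{-1}(\theta+j\pi),\qquad s_j=s(t_j),\qquad W_x(\theta)=2\sum_{j=-m}^{m-1}\frac{s_j^{\,1-x}}{\ell(s_j)} .
\end{equation}
The function $W_x$ is smooth, even and $\pi$-periodic. For every continuous $\pi$-periodic function $G$, the substitution $\psi(t)=\theta+j\pi$ gives
\begin{equation}\label{fold}
\int_{-\pi}^\pi s^{-x}G(\psi)\,dt=\int_0^\pi W_x(\theta)G(\theta)\,d\theta .
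\end{equation}
In particular,
\begin{equation}\label{IW}
I(\alpha)=\int_0^\pi W_{Nq/2}(\theta)\,|\cos(\alpha-\theta)|^q\,d\theta .
\end{equation}

\begin{lemma}\label{fourier}
For every integer $j\ge0$,
\[
\frac1{2\pi}\int_0^\pi W_x(\theta)e^{2ij\theta}d\theta
=\frac{(x-Nj)_{2mj}}{(2mj)!}\,r^{2mj}\,{}_2F_1\big(x+Nj,\ x+(2m-N)j;\ 2mj+1;\ r^2\big).
\]
If $x$ is an integer and $N-2m+1\le x\le N$, then $W_x$ is constant.
\end{lemma}

\begin{proof}
With $\zeta=e^{it}$ we have
\[
s^{-x}e^{2ij\psi}=\zeta^{2mj}(1-r/\zeta)^{-(x-Nj)}(1-r\zeta)^{-(x+Nj)} .
\]
By \eqref{fold}, the quantity to be computed is the constant term of this Laurent series, namely
\[
\sum_{l\ge0}\frac{(x-Nj)_{2mj+l}\,(x+Nj)_l}{(2mj+l)!\;l!}\,r^{2mj+2l}.
\]
This is the stated expression. For $j\ge1$ the factor $(x-Nj)_{2mj}$ vanishes at all integers $x$ with $(N-2m)j+1\le x\le Nj$. Since $N\le 2m$, this range contains $[N-2m+1,N]$. For such $x$, all nonconstant Fourier coefficients of the real function $W_x$ are therefore zero.
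\end{proof}

\subsection{The sign of $W_x'$}
We now show that the values of $x$ found in Lemma~\ref{fourier} are the only ones at which $W_x'(\theta)$ vanishes.

\begin{lemma}\label{key}
For $0<\theta<\pi/2$ and every real $x$,
\[
\sgn W_x'(\theta)=-\sgn\prod_{l=N-2m+1}^{N}(x-l).
\]
\end{lemma}

\begin{proof}
Fix $\theta$. The numbers $|\theta+j\pi|$, $-m\le j\le m-1$, are distinct and lie in $(0,m\pi)$, and the smallest of them is $\theta$. Since $\psi$ is odd and increasing, the numbers $|t_j|$ are distinct and lie in $(0,\pi)$, and the smallest is $t_0>0$. Hence the $2m$ numbers $s_j$ are distinct, and $s_0$ is the smallest.

For a smooth function $g$ on $(0,\infty)$ put
\[
Tg=\ell g'-\ell'g=\ell^2\,(g/\ell)',\qquad L(g)=\sum_{j=-m}^{m-1}d_j\,(Tg)(s_j),
\]
where
\[
d_j=\frac{4r\sin t_j}{\psi'(t_j)\,\ell(s_j)^2}.
\]
All $d_j$ are nonzero, and $d_0>0$. Differentiating \eqref{W} in $\theta$ gives
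\[
\Lambda(x):=W_x'(\theta)=L(s^{1-x}),\qquad\text{and so}\qquad \Lambda'(x)=-L(s^{1-x}\log s).
\]
Let $E=\{1-N,\dots,2m-N\}$. This set consists of $2m$ consecutive integers and contains $0$. By Lemma~\ref{fourier},
\begin{equation}\label{Lzero}
L(s^\nu)=0\qquad(\nu\in E).
\end{equation}

We claim that $L(g_0)\ne0$ whenever
\[
g_0=s^\nu\ \text{ with }\nu\in\mathbf R\setminus E,\qquad\text{or}\qquad g_0=s^\nu\log s\ \text{ with }\nu\in E .
\]
Suppose instead that $L(g_0)=0$. By \eqref{Lzero}, $L$ vanishes on the space $X$ spanned by $g_0$ and the powers $s^\nu$, $\nu\in E$. This space has dimension $2m+1$. The $2m-1$ conditions $(Tg)(s_j)=0$, $j\ne0$, define a subspace of $X$ of dimension at least two. Choose in it a function $g$ that is not a multiple of $\ell$, so that $Tg\not\equiv0$. Since $L(g)=0$ and $d_0\ne0$, we also have $(Tg)(s_0)=0$. Thus $Tg$ has $2m$ distinct positive zeros. There are two cases.

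\emph{Case $N=2m$.} Here $\ell$ is a positive constant and $Tg=\ell g'$. The nonzero function $g'$ is a combination of $g_0'$ and the $2m-1$ powers $s^{\nu-1}$, $\nu\in E\setminus\{0\}$. The term $g_0'$ either adds one new power or attaches a logarithm to a power in this list. So Lemma~\ref{desc} applies with $M=2m$ and allows at most $2m-1$ zeros. This is a contradiction.

\emph{Case $N<2m$.} Here $E$ contains both $0$ and $1$. Since $\ell$ is affine,
\[
(Tg)'=\ell g''.
\]
We have $g''\not\equiv0$, because otherwise $Tg$ would be a constant with a zero. By Rolle's theorem, $g''$ has at least $2m-1$ positive zeros. But $g''$ is a combination of $g_0''$ and the $2m-2$ powers $s^{\nu-2}$, $\nu\in E\setminus\{0,1\}$. Again $g_0''$ either adds one new power or attaches a logarithm to a power in the list. So Lemma~\ref{desc} applies with $M=2m-1$ and allows at most $2m-2$ zeros. This is also a contradiction, and the claim is proved.

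The claim and \eqref{Lzero} show that the real zeros of $\Lambda$ are exactly the integers $N-2m+1,\dots,N$, and that they are all simple. Finally,
\[
\Lambda(x)=\sum_jd_j\,s_j^{-x}\big((1-x)\ell(s_j)-(2m-N)s_j\big)\sim-x\,d_0\,\ell(s_0)\,s_0^{-x}
\]
as $x\to+\infty$. So $\Lambda$ is negative to the right of its largest zero and changes sign at each zero.
\end{proof}

\subsection{The half-plane}
Let $N=n+1$. For $x\ge1$ put
\[
V_x(\theta)=\frac1N\sum_{j=0}^{N-1}\left|\cos\frac{\theta+j\pi}{N}\right|^{2x-2},
\]
with $V_1=1$. This function is even, $\pi$-periodic and absolutely continuous. In \eqref{F}, replace $\varphi$ by $-\varphi$ and $\cos^{2\mu-2}\varphi$ by $|\cos\varphi|^{2\mu-2}$. The integrand is then $\pi$-periodic, and the substitution $N\varphi=\theta+j\pi$ gives
\begin{equation}\label{FV}
F_q(\alpha)=\int_0^\pi V_\mu(\theta)\,|\cos(\alpha-\theta)|^q\,d\theta .
\end{equation}

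\begin{lemma}[cf.\ \cite{St,NR}]\label{polygon}
For $0<\theta<\pi/2$ and $x\ge1$,
\[
\sgn V_x'(\theta)=-\sgn\prod_{l=1}^N(x-l).
\]
\end{lemma}

\begin{proof}
Reduce the numbers $(\theta+j\pi)/N$ modulo $\pi$ to points $\varphi_j\in[-\pi/2,\pi/2)$. Since $2\theta\notin\pi\mathbf Z$, the numbers $|\varphi_j|$ are distinct and lie in $(0,\pi/2)$. The smallest of them is $\varphi_0=\theta/N$. We have
\[
V_x'(\theta)=-\frac{2(x-1)}{N^2}\,S(x),\qquad S(x)=\sum_{j=0}^{N-1}\tan\varphi_j\,(\cos\varphi_j)^{2x-2}.
\]
For $x=2,\dots,N$ the function $\cos^{2x-2}\varphi$ is a combination of the exponentials $e^{2il\varphi}$ with $|l|<N$. Hence $V_x$ is constant and $S(x)=0$. By Lemma~\ref{desc}, these $N-1$ zeros of $S$ are simple and there are no others. For large $x$ the term $j=0$ dominates, so $S(x)>0$. The lemma follows.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
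Take $m=n$ and $N=n+1$, so that $Nq/2=\mu\ge1$. The factors with $l\le0$ in Lemma~\ref{key} are positive at $x=\mu$. Lemmas~\ref{key} and~\ref{polygon} therefore give, on $(0,\pi/2)$,
\[
\sgn W_\mu'=\sgn V_\mu'=-\sgn\prod_{l=1}^{n+1}(\mu-l).
\]
If $q>2$, then $\mu>n+1$ and the right side is $-1$. If $q\le2$ and $\mu$ is an integer, it is $0$. In the remaining case exactly $n+1-[\mu]$ factors are negative, so it is $(-1)^{n+[\mu]}$. Thus it always equals $\sigma$. Now apply Lemma~\ref{conv} to \eqref{IW} and \eqref{FV}, and recall that $H_{n,p}(r,\alpha)=\frac{n!}{\pi}I(\alpha)^{1/q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{const}]
By Theorem~\ref{main} both maxima are attained at $\alpha_*$; for $r=0$ the integral \eqref{Hra} does not depend on $\alpha$. We use the formula \cite[3.631(9)]{GR}
\begin{equation}\label{beta}
\int_{-\pi/2}^{\pi/2}e^{2ib\varphi}\cos^a\varphi\,d\varphi=\frac{\pi\,\Gamma(a+1)}{2^a\,\Gamma(1+\frac a2+b)\,\Gamma(1+\frac a2-b)},\qquad a>-1.
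\end{equation}
With $a=q$ it shows that $|\cos\theta|^q=\sum_{j\in\mathbf Z}A_je^{2ij\theta}$. The series converges absolutely, since $A_j=O(|j|^{-q-1})$. Inserting it in \eqref{IW} and using Lemma~\ref{fourier}, we obtain
\[
I(\alpha)=2\pi\sum_{j\in\mathbf Z}A_jB_{|j|}(r)e^{2ij\alpha}.
\]
This identity extends to $r=0$ by continuity. Inserting the same series in \eqref{F}, and using \eqref{beta} with $a=2\mu-2$ and $b=(n+1)j$, we obtain the corresponding expansion of $F_q(\alpha)$. It remains to put $\alpha=\alpha_*$.
\end{proof}

\begin{remark}
The choice $N=1$ solves the same problem for Taylor remainders. If $f=\sum a_jz^j$ and $m\ge1$, then
\[
f(r)-\sum_{j<m}a_jr^j=\frac{r^m}{\pi}\int_{-\pi}^\pi\frac{e^{-imt}}{1-re^{-it}}\,\re f(e^{it})\,dt .
\]
By Lemmas~\ref{conv} and~\ref{key} with $x=q/2$, the best constant in the bound of this remainder by $\|\re f\|_p$ is $\frac{r^m}{\pi}I(0)^{1/q}$ for $p\le2$, and $\frac{r^m}{\pi}I(\pi/2)^{1/q}$ for $p\ge2$. The case $m=1$ is studied in \cite{book}.
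\end{remark}

\begin{remark}
The proof depends on the fact that a change of direction multiplies one complex kernel by a unimodular constant. This is special to the plane, and we make no claim about higher dimensions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \textit{Table of integrals, series, and products}, 5th ed., Academic Press, New York, 1994.

\bibitem{Ka} D. Kalaj, \textit{A proof of Khavinson's conjecture in $\mathbf R^4$}, Bull. Lond. Math. Soc. \textbf{49} (2017), 561--570; arXiv:1601.03347.

\bibitem{KE} D. Kalaj and N. D. Elkies, \textit{On real part theorem for the higher derivatives of analytic functions in the unit disk}, Comput. Methods Funct. Theory \textbf{13} (2013), 189--203. The conjecture is quoted from arXiv:1202.2520.

\bibitem{KaMa} D. Kalaj and M. Markovi\'c, \textit{Optimal estimates for the gradient of harmonic functions in the unit disk}, Complex Anal. Oper. Theory \textbf{7} (2013), 1167--1183.

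\bibitem{Kh} D. Khavinson, \textit{An extremal problem for harmonic functions in the ball}, Canad. Math. Bull. \textbf{35} (1992), 218--220.

\bibitem{Kr13} G. Kresin, \textit{Sharp and maximized real-part estimates for derivatives of analytic functions in the disk}, Rend. Lincei Mat. Appl. \textbf{24} (2013), 95--110.

\bibitem{Kr15} G. Kresin, \textit{Explicit real-part estimates for high order derivatives of analytic functions}, arXiv:1509.01176.

\bibitem{book} G. Kresin and V. Maz'ya, \textit{Sharp real-part theorems. A unified approach}, Lecture Notes in Math. 1903, Springer, Berlin, 2007.

\bibitem{KM10} G. Kresin and V. Maz'ya, \textit{Optimal estimates for the gradient of harmonic functions in the multidimensional half-space}, Discrete Contin. Dyn. Syst. \textbf{28} (2010), 425--440.

\bibitem{KM11} G. Kresin and V. Maz'ya, \textit{Sharp real-part theorems in the upper half-plane and similar estimates for harmonic functions}, J. Math. Sci. \textbf{179} (2011), 141--163.

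\bibitem{KM12} G. Kresin and V. Maz'ya, \textit{Sharp real-part theorems for high order derivatives}, J. Math. Sci. \textbf{181} (2012), 107--125.

\bibitem{Li} C. Liu, \textit{A proof of the generalized Khavinson conjecture}, arXiv:1909.00635.

\bibitem{Ma} M. Markovi\'c, \textit{Solution to the Khavinson problem near the boundary of the unit ball}, arXiv:1508.00125.

\bibitem{Me} P. Melentijevi\'c, \textit{A proof of the Khavinson conjecture in $\mathbf R^3$}, Adv. Math. \textbf{352} (2019), 1044--1065.

\bibitem{NR} N. Nikolov and R. Rafailov, \textit{On extremums of sums of powered distances to a finite set of points}, Geom. Dedicata \textbf{167} (2013), 69--89.

\bibitem{PS} G. P\'olya and G. Szeg\H o, \textit{Problems and theorems in analysis II}, Springer, New York, 1976.

\bibitem{St} K. B. Stolarsky, \textit{The sum of the distances to certain pointsets on the unit circle}, Pacific J. Math. \textbf{59} (1975), 241--251.

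\end{thebibliography}
\end{document}
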